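\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{A short proof of the tridiagonal canonical forms\\
for congruence and *congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
The tridiagonal canonical matrices of Futorny, Horn, and Sergeichuk
for congruence and *congruence over an algebraically closed field of
characteristic not $2$ are derived from one lemma on elementary
transformations. The proof uses neither the Jordan nor the Kronecker
theorem, nor any earlier classification of forms.
\end{abstract}

\section{Introduction}

We give a short self-contained proof of the tridiagonal canonical forms
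that Futorny, Horn, and Sergeichuk \cite{fhs} obtained for
\begin{itemize}
\item[(i)] bilinear forms, and
\item[(ii)] sesquilinear forms
\end{itemize}
over an algebraically closed field of characteristic not $2$. The idea
is as follows. For every square matrix $A$, some matrix $A-\lambda A^*$
is singular. If $A$ is indecomposable, one induction turns this
singularity into a basis in which the graph of $A$ is a path. The matrix
of a path is tridiagonal, and rescaling the basis makes it canonical.

The classification of forms (i) and (ii) goes back to Gabriel, Riehm,
and Shrader-Frechette \cite{gab,rie,rs}. Canonical matrices were derived
in \cite{ser,hs-bil} by a general reduction of systems of forms to
systems of linear mappings. The proof in \cite{fhs} for (i) combines
Kronecker's theorem on pencils, the restrictions that symmetry imposes
on the Kronecker form \cite{thom}, and a matrix square root argument
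that turns equivalence into congruence. For (ii) it starts from the
canonical form in \cite{ser}. The most direct earlier proof known to us
is that of Horn and Sergeichuk for complex matrices. It removes the
singular part by a regularization algorithm \cite{hs-reg} and then
analyzes the Jordan form of $A^{-*}A$ \cite{hs-can}; its blocks must
still be matched with the tridiagonal ones. In our proof the
regularization step does all the work of the reduction, so no separate
theory of nonsingular forms is needed.

The closest earlier work is by Bovdi, Gerasimova, Salim, and Sergeichuk
\cite{bgss}, who classify pairs $(A,B)$ of skew-symmetric matrices.
Following a method of Nazarova and Roiter \cite{nr}, they make the first
matrix singular by passing to $(B-\lambda A,A)$, and then leave at most
one nonzero entry in each row and column. (They also point out a gap in
Kozlov's related argument \cite{koz}.) Our Lemma \ref{l_mon} is their
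Lemma~1 extended to symmetric and Hermitian matrices. For a single
matrix it is the regularizing decomposition of \cite{gab,hs-reg}, and
its inductive step resembles the staircase reduction of \cite{bmx}. We
prove all of these cases together. The other ingredients, which we have
not found in the literature, are the reduction of a nonsingular $A$ to
the singular case in Lemma \ref{l_gen}, the reflection in Lemma
\ref{l_path} that explains the parity conditions, and the way the signs
are counted in Section \ref{s_star}.

Let $\F$ be a field with an involution $a\mapsto\bar a$, and write
$A^*:=\bar A^T$. A change of basis replaces the matrix $A$ of the form
$u^*Av$ by a \emph{*congruent} matrix $S^*AS$; for the identity
involution one says \emph{congruent}. On pairs, $S$ acts on both
matrices at once. We write $(C,D)\approx(RCS,RDS)$ for nonsingular $R$
and $S$, and call these pairs \emph{equivalent}.

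Let $J_k$ be the $k\times k$ matrix with ones on the superdiagonal and
zeros elsewhere, and let $J_k(\lambda):=\lambda I_k+J_k$. Let
$F_k:=[I_k\ 0]$ and $G_k:=[0\ I_k]$ be $k\times(k+1)$, $k\ge0$. The pairs
\[
(I_k,J_k(\lambda)),\qquad (J_k,I_k),\qquad (F_k,G_k),\qquad
(F_k^T,G_k^T)
\]
are the \emph{Kronecker blocks}, and a direct sum of them that is
equivalent to a given pair is its \emph{Kronecker form}
\cite[Chapter XII]{gan}. For $(A^*,A)$, the existence and uniqueness of
this form come out of our proof. In the tables below,
$(J_k(\lambda),I_k)$ with $\lambda\ne0$ stands for the equivalent block
$(I_k,J_k(\lambda^{-1}))$.

The canonical summands are built from the $n\times n$ matrices
$L_n(\lambda):=J_n+\lambda J_n^T$ and
\[
R_n^{\varepsilon}:=\begin{bmatrix}
\varepsilon&1\\ -1&0&1\\ &1&0&1\\ &&-1&0&\ddots\\ &&&\ddots&\ddots
\end{bmatrix},\qquad
N_n:=\begin{bmatrix}
0&1\\ 1&0&1\\ &-1&0&1\\ &&1&0&\ddots\\ &&&\ddots&\ddots
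\end{bmatrix},
\]
in which $\varepsilon\in\{0,1\}$ and the subdiagonal signs alternate.
The following two theorems are Theorems 1.1 and 1.2 of \cite{fhs}. We
prove them in Sections \ref{s_con} and \ref{s_star}.

\begin{theorem}\label{t1}
Let $A$ be a square matrix over an algebraically closed field of
characteristic not $2$.

{\rm(a)} $A$ is congruent to a direct sum of matrices $B$ from table
\eqref{tab1}. The sum is unique apart from the order of the summands and
the replacement of $L_{2k}(\lambda)$, $\lambda\ne0$, by the congruent
matrix $L_{2k}(\lambda^{-1})$.

{\rm(b)} The Kronecker form of $(A^T,A)$ determines the sum to the same
extent, and the summands contribute to it as follows:
\begin{equation}\label{tab1}
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|}\hline
B&\text{Kronecker form of }(B^T,B)\\ \hline\hline
L_{2k}(\lambda),\ \lambda\ne\pm1&
 (I_k,J_k(\lambda))\oplus(J_k(\lambda),I_k)\\ \hline
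R^0_{2k+1},\ k\ge0&(F_k,G_k)\oplus(F_k^T,G_k^T)\\ \hline
R^0_{2k},\ k\text{ odd}&(I_k,J_k(-1))\oplus(I_k,J_k(-1))\\ \hline
R^1_n&(I_n,J_n((-1)^{n+1}))\\ \hline
N_{4k}&(I_{2k},J_{2k}(1))\oplus(I_{2k},J_{2k}(1))\\ \hline
\end{array}
\end{equation}
\end{theorem}

Suppose now that $\F$ is algebraically closed and the involution is not
the identity. By the Artin--Schreier theorem
\cite[VI, \S9 and XI, \S2]{lang}, the fixed field $\mathbb P$ is real
closed and $\F=\mathbb P+\mathbb Pi$ with $i^2=-1$ and $\bar i=-i$. Thus
$\mathbb P$ is ordered, its positive elements are squares, and
$|a|:=\sqrt{a\bar a}$ is defined. These facts and Sylvester's law of
inertia are all that we quote.

\begin{theorem}\label{t2}
Let $A$ be a square matrix over an algebraically closed field with a
nonidentity involution.

{\rm(a)} $A$ is *congruent to a direct sum of matrices $B$ from table
\eqref{tab2}. The sum is unique apart from the order of the summands and
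the replacement of $L_{2k}(\lambda)$, $\lambda\ne0$, by the *congruent
matrix $L_{2k}(\bar\lambda^{-1})$. In particular, $|\lambda|<1$ may be
required.

{\rm(b)} The Kronecker form of $(A^*,A)$ determines the sum to the same
extent, except for the sign of each summand $\mu R_n^1$. The summands
contribute to it as follows:
\begin{equation}\label{tab2}
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|}\hline
B&\text{Kronecker form of }(B^*,B)\\ \hline\hline
L_{2k}(\lambda),\ |\lambda|\ne1&
 (I_k,J_k(\lambda))\oplus(J_k(\bar\lambda),I_k)\\ \hline
L_{2k+1}(0),\ k\ge0&(F_k,G_k)\oplus(F_k^T,G_k^T)\\ \hline
\mu R^1_n,\ |\mu|=1&(I_n,J_n((-1)^{n+1}\bar\mu^{-1}\mu))\\ \hline
\end{array}
\end{equation}
\end{theorem}

\section{Five lemmas}

The first three lemmas give existence and the last two give the
invariants. In this section $\F$ has characteristic not $2$, its
involution may be the identity, and ``congruent'' means *congruent.

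A matrix or a pair is \emph{indecomposable} if it is not congruent to a
direct sum of smaller ones. Put $A_\pm:=(A\pm A^*)/2$. Then $A$ is
indecomposable exactly when $(A_+,A_-)$ is. A matrix $Z$ is
\emph{$\pm$Hermitian} if $Z^*=Z$ or $Z^*=-Z$. A matrix is
\emph{monomial} if no row and no column contains two nonzero entries;
zero rows and columns are allowed. We use two familiar moves.

\smallskip
(A) If a $\pm$Hermitian form $u^*Zv$ does not vanish on a subspace, then
that subspace contains a line or a plane on which the matrix of the form
is nonsingular and monomial. Indeed, take $u$ with $u^*Zu\ne0$ or, if
there is none, take $u,v$ with $u^*Zv\ne0$. This line or plane has a
$Z$-orthogonal complement. By repetition, $Z$ is congruent to a monomial
matrix.

\smallskip
(B) Suppose that the columns of $P$ in a $\pm$Hermitian matrix
\[
\begin{bmatrix}0&P&0\\ \pm P^*&\star&\star\\ 0&\star&W\end{bmatrix}
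\]
are linearly independent. Then the stars can be annihilated, without
changing the other blocks, by adding basis vectors of the first strip to
those of the other strips. Indeed, use the rows of $P$ to cancel the
$(3,2)$ block and one half of the $(2,2)$ block. The accompanying column
operations cancel the $(2,3)$ block and the other half.

\begin{lemma}\label{l_mon}
Let a \emph{system} be either
\begin{itemize}
\item[\rm(I)] one square matrix $X$, or
\item[\rm(II)] a pair $(X,Y)$ of $\pm$Hermitian matrices, whose two
signs are independent.
\end{itemize}
Every system is congruent to the direct sum of a system with nonsingular
$X$ and a system of monomial matrices. Either summand may be empty.
\end{lemma}

\begin{proof}
We use induction on the size $n$, and may assume that $K:=\ker X\ne0$.
In case (II), if $u^*Yv$ does not vanish on $K$, then (A) splits off a
monomial summand and induction applies. So assume that it vanishes on
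$K$. In case (I) the same holds with $Y:=X$. Thus $K$ lies in
\[
K^\perp:=\{v\mid u^*Yv=0\text{ for all }u\in K\}.
\]
Choose $H$ and $M$ so that $K^\perp=K\oplus H$ and
$\F^n=K\oplus M\oplus H$. In a basis adapted to the latter sum,
\begin{align*}
\text{(I)}\quad&
X=\begin{bmatrix}0&P&0\\0&\star&Q\\0&\star&X'\end{bmatrix},\\
\text{(II)}\quad&
X=\begin{bmatrix}0&0&0\\0&Z&Q\\0&\pm Q^*&X'\end{bmatrix},\qquad
Y=\begin{bmatrix}0&P&0\\ \pm P^*&\star&\star\\0&\star&Y'\end{bmatrix}.
\end{align*}
The columns of $P$ are independent since $M\cap K^\perp=0$, and those of
$\left[\begin{smallmatrix}Q\\X'\end{smallmatrix}\right]$ are independent
since $H\cap K=0$. All of this is true for every choice of $M$, $H$, and
the bases, so it survives the four steps below. ``Adding $H$ to $M$''
means adding vectors of $H$ to the basis vectors of $M$.

\emph{Step 1.} By induction, choose a basis of $H$ in which $X'$, or
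$(X',Y')$, has the asserted form. The nonzero columns of $X'$ are then
independent. Let $H_0$ be spanned by the basis vectors that index the
zero columns of $X'$.

\emph{Step 2.} Adding $H$ to $M$ adds rows of $X'$ to $Q$. In this way
annihilate the columns of $Q$ that stand above nonzero columns of $X'$.
The other columns of $Q$ are independent, so a change of basis in $M$
brings them to the form
$\left[\begin{smallmatrix}I\\0\end{smallmatrix}\right]$. Let
$M=M_0\oplus M_1$ be the corresponding partition of the rows.

\emph{Step 3, in case {\rm(II)} only.} On $H_0\oplus M_0\oplus M_1$ the
matrix of $X$ has the shape in (B). Adding $H_0$ to $M$, annihilate all
of $Z$ except its diagonal block on $M_1$. Make this block monomial by
(A). The matrix $Q$ is unchanged, because the rows of $X'$ indexed by
$H_0$ and the rows of $Q$ indexed by $M_1$ are zero.

\emph{Step 4.} Change the basis of $K$ so that
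$P=\left[\begin{smallmatrix}I\\0\end{smallmatrix}\right]$. Then
annihilate the stars by adding $K$ to $M$ and to $H$. In case (I) this
adds rows of $[0\ P\ 0]$ to the other rows and zero columns to the other
columns. In case (II) it is move (B) for $Y$, and it does not affect
$X$. In both cases no other block changes.

Now $P$, $Q$, and $Z$ are monomial. The nonzero entries of $Q$ stand
above zero columns of $X'$ and, in case (II), beside zero rows of $Z$.
Hence the summand with nonsingular first matrix from Step 1 is a direct
summand of the whole system, and the rest is monomial.
\end{proof}

We shall repeatedly \emph{rescale} a basis $e_1,\dots,e_n$. If the
entries $(j,j+1)$ of a matrix are nonzero, they can all be made equal to
$1$ by multiplying $e_2,\dots,e_n$ in turn by suitable scalars.

\begin{lemma}\label{l_gen}
Let $\lambda\bar\lambda\ne1$. If an $n\times n$ matrix $A$ is
indecomposable and $A-\lambda A^*$ is singular, then $A$ is congruent to
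$L_n(\lambda)$. If $\lambda\ne0$, then $L_n(\lambda)$ is congruent to
$L_n(\bar\lambda^{-1})$.
\end{lemma}

\begin{proof}
The matrix $X:=(A-\lambda A^*)/(1-\lambda\bar\lambda)$ is singular and
satisfies
\[
A=X+\lambda X^*.
\]
So $X$ is indecomposable, and by Lemma \ref{l_mon} we may take it to be
monomial. Draw an arrow $j\to l$ whenever $x_{jl}\ne0$. At most one arrow
enters and at most one leaves each vertex. The graph is connected, and
some vertex is entered by no arrow since $X$ is singular. Hence the graph
is a directed path. Renumbering and rescaling give $X=J_n$, that is,
$A=L_n(\lambda)$.

Finally, $L_n(\lambda)=X+\bar\lambda^{-1}X^*$ for $X=\lambda J_n^T$, and
this $X$ becomes $J_n$ when the basis is reversed and rescaled.
\end{proof}

The \emph{graph} of a pair $(X,Y)$ of $\pm$Hermitian matrices has the
vertices $1,\dots,n$. It has an $X$-edge joining $j$ and $l$ whenever
$x_{jl}\ne0$, and a $Y$-edge whenever $y_{jl}\ne0$. An edge with $j=l$ is
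a loop.

\begin{lemma}\label{l_path}
Let $(X,Y)$ be an indecomposable pair of $\pm$Hermitian $n\times n$
matrices, at least one of which is singular.

{\rm(a)} In some basis its graph is the path $1,2,\dots,n$, possibly
with one loop at the vertex $1$, and the edges, including the loop,
belong to $X$ and $Y$ alternately.

{\rm(b)} If there is no loop and $n=2k$, then the involution is the
identity and the middle edge $\{k,k+1\}$ belongs to a skew-symmetric
matrix.
\end{lemma}

\begin{proof}
(a) Say $X$ is singular. By Lemma \ref{l_mon} we may take $X$ and $Y$ to
be monomial. Each vertex then meets at most one edge of each kind, and
some vertex meets no $X$-edge. Walk from that vertex along $Y$-edges and
$X$-edges in turn. We cannot return to an earlier vertex, since all of
its edges have been used. So the walk ends with a loop or at a vertex
with no further edge. It visits every vertex because the graph is
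connected. Number the vertices in reverse order.

(b) Let the middle edge belong to $Z\in\{X,Y\}$, and suppose that the
claim fails. Then we can rescale $e_{k+1}$ so that $z_{k,k+1}=z_{k+1,k}$:
make $z_{k,k+1}=1$ if $Z^*=Z$, and $z_{k,k+1}=a-\bar a\ne0$ if $Z^*=-Z$.
Rescale the other basis vectors, moving away from the middle, so that the
nonzero entries in the positions $(j,j+1)$, $j>k$, and $(j,j-1)$,
$j\le k$, equal $1$. Now the reflection $e_j\mapsto e_{n+1-j}$ preserves
both forms. Its eigenspaces for $1$ and $-1$ are nonzero, complementary,
and orthogonal for both forms. This contradicts indecomposability.
\end{proof}

The next lemma expresses in terms of graphs the rearrangement of rows and
columns used in \cite[Lemma 2.3]{fhs}.

\begin{lemma}\label{l_tab}
The equivalences in tables \eqref{tab1} and \eqref{tab2} hold. Moreover,
if $B=\mu R^0_{2k+1}$ with $\mu\ne0$, then
$(B^*,B)\approx(F_k,G_k)\oplus(F_k^T,G_k^T)$.
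\end{lemma}

\begin{proof}
For a pair $(X,Y)$, join the row $r_j$ to the column $c_l$ by an $X$-edge
if $x_{jl}\ne0$, and likewise for $Y$. For $(I_k,J_k)$ and $(J_k,I_k)$
this graph is an alternating path with $2k-1$ edges, whose end edges
belong to $I_k$. For $(F_k,G_k)$ and $(F_k^T,G_k^T)$ it is an alternating
path with $2k$ edges, whose ends are columns and rows, respectively.
Conversely, a component of one of these shapes gives the corresponding
block after rows and columns are permuted and scaled.

The graph of $(J_n^T,J_n)$ consists of the paths $r_1c_2r_3\dots$ and
$c_1r_2c_3\dots$, each with $n-1$ edges. So does the graph of $(B_+,B_-)$
for $B=R_n^0$ and $B=N_n$. For $B=R_n^1$, the edge $r_1c_1$ joins these
two paths into one. Looking at the ends, we obtain
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{ll}
(J_{2k}^T,J_{2k})\approx(I_k,J_k)\oplus(J_k,I_k),\\
(J_{2k+1}^T,J_{2k+1})\approx(B_+,B_-)\approx
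 (F_k,G_k)\oplus(F_k^T,G_k^T)&\text{for }B=R^0_{2k+1},\\
(B_+,B_-)\approx(J_k,I_k)\oplus(J_k,I_k)&\text{for }B=R^0_{2k},\\
(B_+,B_-)\approx(I_k,J_k)\oplus(I_k,J_k)&\text{for }B=N_{2k},\\
(B_+,B_-)\approx(I_n,J_n)&\text{for }B=R^1_n,\ n\text{ odd},\\
(B_+,B_-)\approx(J_n,I_n)&\text{for }B=R^1_n,\ n\text{ even}.
\end{array}
\]

A substitution $(X,Y)\mapsto(aX+bY,cX+dY)$ with $ad\ne bc$ respects
equivalence and direct sums. If $a\ne0$, then
\[
(aI_k+bJ_k,\ cI_k+dJ_k)\approx(I_k,J_k(c/a)),
\]
because $(aI_k+bJ_k)^{-1}(cI_k+dJ_k)-(c/a)I_k$ is strictly upper
triangular with all superdiagonal entries nonzero, and so is similar to
$J_k$. The equivalence class of $(F_k^T,G_k^T)$, and hence of
$(F_k,G_k)$, is not changed by a substitution. Indeed, $F_k^T$ and
$G_k^T$ represent multiplication by $x$ and $y$ on homogeneous
polynomials of degree $k-1$, and $ax+by$, $cx+dy$ may serve as new
variables. It remains to apply these rules to
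\begin{align*}
(L_n(\lambda)^*,L_n(\lambda))
 &=(J_n^T+\bar\lambda J_n,\ \lambda J_n^T+J_n),\\
((\mu B)^*,\mu B)
 &=(\bar\mu B_+-\bar\mu B_-,\ \mu B_++\mu B_-).\qedhere
\end{align*}
\end{proof}

The last lemma is the uniqueness half of Kronecker's theorem. We include
the standard dimension count.

\begin{lemma}\label{l_un}
Equivalent direct sums of Kronecker blocks contain each block the same
number of times.
\end{lemma}

\begin{proof}
For a pair $(C,D)$, let $c_m$ be the dimension of the space of sequences
$x_1,\dots,x_m$ with $(D-\lambda C)x_j=Cx_{j-1}$ for $1\le j\le m$, in
which $x_0:=0$. Let $d_m$ be the dimension of the space of those
sequences for $\lambda=0$ that also satisfy $Cx_m=0$. Both numbers are
invariant under equivalence and additive on direct sums.

We have $c_m=\min(m,k)$ for $(I_k,J_k(\lambda))$ and $c_m=m$ for
$(F_k,G_k)$. For all other blocks $D-\lambda C$ is injective, so $c_m=0$.
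For $(F_k,G_k)$, the conditions defining $d_m$ say that the
$(k+1)\times(m+2)$ matrix $[0\ x_1\,\cdots\,x_m\ 0]$ is Toeplitz, so
$d_m=\max(0,m-k)$. For all other blocks $C$ or $D$ is injective, so
$d_m=0$. Hence $(I_k,J_k(\lambda))$ occurs $2c_k-c_{k-1}-c_{k+1}$ times
and $(F_k,G_k)$ occurs $d_{k+1}-2d_k+d_{k-1}$ times, with
$c_0=d_0=d_{-1}=0$. The blocks $(J_k,I_k)$ and $(F_k^T,G_k^T)$ are
counted in the same way from $(D,C)$ and $(C^T,D^T)$.
\end{proof}

\section{Matrices under congruence}\label{s_con}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Existence.} We may assume that $A$ is indecomposable, of size $n$.

Suppose first that $A_+$ and $A_-$ are nonsingular. Then $n$ is even,
since $A_-$ is skew-symmetric. Some $A-\lambda A^T$ is singular: take
$\lambda=0$ if $A$ is singular, and an eigenvalue of $(A^T)^{-1}A$
otherwise. Since $\lambda\ne\pm1$, Lemma \ref{l_gen} shows that $A$ is
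congruent to $L_n(\lambda)$.

Otherwise Lemma \ref{l_path} applies to $(A_+,A_-)$. Rescale so that
$a_{11}\in\{0,1\}$ and all $a_{j,j+1}=1$. Then $a_{j+1,j}=1$ on the edges
of $A_+$, and $a_{j+1,j}=-1$ on the edges of $A_-$. There are three
possibilities.
\begin{itemize}
\item There is a loop. It belongs to $A_+$, so $A=R_n^1$.
\item There is no loop and $n$ is odd. If $n>1$, the two end edges are of
different kinds, so we may number the path from the end that belongs to
$A_-$. Then $A=R_n^0$.
\item There is no loop and $n=2k$. The $k$th edge belongs to $A_-$ by
Lemma \ref{l_path}(b). So $A=R_n^0$ if $k$ is odd, and $A=N_n$ if $k$ is
even.
\end{itemize}

\emph{Uniqueness and part {\rm(b)}.} Congruent matrices $A$ have
equivalent pairs $(A^T,A)$. Table \eqref{tab1} holds by Lemma
\ref{l_tab}. In it, no Kronecker block comes from two different summands,
except for $L_{2k}(\lambda)$ and $L_{2k}(\lambda^{-1})$, which are
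congruent by Lemma \ref{l_gen}. (The blocks $(I_k,J_k(\pm1))$ are
separated by the parity of $k$.) By Lemma \ref{l_un}, the equivalence
class of $(A^T,A)$ therefore determines the number of summands of each
kind.
\end{proof}

\section{Matrices under *congruence}\label{s_star}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Existence.} Let $A$ be indecomposable, of size $n$. If it is
singular, Lemma \ref{l_gen} gives $L_n(0)$. So let $A$ be nonsingular,
and choose $\lambda$ such that $A-\lambda A^*$ is singular. Note that a
tridiagonal matrix of size $2k+1$ with zero diagonal is singular, because
its $k+1$ odd columns are supported in $k$ rows.

If $|\lambda|\ne1$, Lemma \ref{l_gen} gives $L_n(\lambda)$, and $n$ is
even by this remark.

If $|\lambda|=1$, write $\lambda=\mu^2$ and $B:=\bar\mu A$. Then
$|\mu|=1$, and $2B_-=\bar\mu(A-\lambda A^*)$ is singular. Apply Lemma
\ref{l_path} to $(B_+,B_-)$. The path has a loop, by part (b) of the
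lemma if $n$ is even and by the remark if $n$ is odd. Multiplication of
$B$ by $i$ interchanges the two kinds of edges. So, after multiplying $B$
by one of $\pm1,\pm i$, we may assume that $b_{11}>0$. Rescaling now
gives $R_n^1$. Thus $A$ is *congruent to $R_n^1$ times a scalar of
modulus $1$.

\smallskip
\emph{Part {\rm(b)}.} Table \eqref{tab2} holds by Lemma \ref{l_tab}, and
$\bar\mu^{-1}\mu=\mu^2$. Two different summands share a Kronecker block
only if they are $L_{2k}(\lambda)$ and $L_{2k}(\bar\lambda^{-1})$, which
are *congruent by Lemma \ref{l_gen}, or $\mu R_n^1$ and $-\mu R_n^1$. So
(b) follows from Lemma \ref{l_un}.

\smallskip
\emph{Uniqueness of the signs.} Fix $n$ and $\mu$. Let a canonical sum
for $A$ contain $p$ summands $\mu R_n^1$ and $q$ summands $-\mu R_n^1$.
We know $p+q$ from (b), so it suffices to express $p-q$ in terms of $A$.

For odd $m$, the matrices $\mu R_m^0$ and $L_m(0)$ are *congruent, by
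Lemma \ref{l_tab} and what has already been proved. Hence $\bar\mu A$ is
*congruent to a direct sum of matrices $B$ of the forms
\[
\bar\mu L_{2k}(\lambda)\ \ (|\lambda|\ne1),\qquad
R_m^0\ \ (m\text{ odd}),\qquad \nu R_m^1\ \ (|\nu|=1),
\]
in which $R_n^1$ occurs $p$ times and $-R_n^1$ occurs $q$ times.

For a square matrix $C$, let $s(C)$ be the number of positive minus the
number of negative squares of $C_+$. Put $K(C):=\ker(C+(-1)^nC^*)$, and
let $\partial C$ be the matrix of the restriction of the form $u^*Cv$ to
\[
\{v\mid u^*Cv=0\text{ for all }u\in K(C)\}.
\]
Both $s$ and $\partial$ respect *congruence and direct sums. Therefore
\[
\delta(C):=s(\partial^{r-1}C)-s(\partial^rC),\qquad r:=\lceil n/2\rceil,
\]
is an additive *congruence invariant. We compute it on the summands $B$.

If $K(B)=0$, then $\partial B=B$ and $\delta(B)=0$. By Lemma \ref{l_tab},
the summands with $K(B)\ne0$ are
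\[
R_m^0\ \ (m\text{ odd}),\qquad
\pm iR_m^1\ \ (m-n\text{ odd}),\qquad
\pm R_m^1\ \ (m-n\text{ even}).
\]
For these, $B_+$ and $B_-$ are monomial and their graph is a path. A
Hermitian $2\times2$ block with zero diagonal contributes $0$ to $s$. So
$s(B)=0$ for the first two kinds, and $s(\pm R_m^1)=\pm1$.

If $m\ge2$, then $K(B)$ is spanned by an end vertex of the path that
carries no loop, and $\partial$ deletes the neighbor of this vertex.
Thus, for $B=\nu R_m^\varepsilon$, the matrix $\partial B$ is *congruent
to $\nu R_{m-2}^\varepsilon\oplus[0]$, in which $R_0^\varepsilon$ is
empty. If $m=1$, then $\partial B$ is empty for $B\ne[0]$, and
$\partial[0]=[0]$.

It follows that $s(\partial^jB)=0$ for all $j$ for the first two kinds.
For the third kind, $s(\partial^j(\pm R_m^1))$ equals $\pm1$ if $2j<m$
and $0$ if $2j\ge m$. Since $m-n$ is even, $\delta(\pm R_m^1)$ equals
$\pm1$ if $m=n$ and $0$ otherwise. Hence $p-q=\delta(\bar\mu A)$.
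\end{proof}

\section{Pairs of matrices}

The same lemmas give the canonical pairs of \cite[Theorems 3.1 and
5.1]{fhs}. Let $U_n^\pm$ be the $n\times n$ matrix with $1$ in the
positions $(1,2),(3,4),\dots$, with $\pm1$ in the transposed positions,
and with zeros elsewhere. Define $V_n^\pm$ in the same way from the
positions $(2,3),(4,5),\dots$, and let $W_n$ be $V_n^+$ with its $(1,1)$
entry changed to $1$. Put $(X_n,Y_n):=(U_n^+,W_n)$ for odd $n$, and
$(X_n,Y_n):=(W_n,U_n^+)$ for even $n$.

\begin{theorem}
Let the field be algebraically closed of characteristic not $2$. A pair
of symmetric matrices is congruent to a direct sum of pairs from the
upper half of the following table, and a pair of skew-symmetric matrices
to a direct sum of pairs from the lower half. The Kronecker form of the
pair determines the sum up to the order of its summands.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|l|}\hline
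\text{Pair}&\text{Kronecker form}\\ \hline\hline
(U_{2k+1}^+,V_{2k+1}^+)&(F_k,G_k)\oplus(F_k^T,G_k^T)\\
(X_n,Y_n)&(J_n,I_n)\\
(Y_n,X_n+\lambda Y_n)&(I_n,J_n(\lambda))\\ \hline
(V_{2k+1}^-,U_{2k+1}^-)&(F_k,G_k)\oplus(F_k^T,G_k^T)\\
(V_{2k}^-,U_{2k}^-)&(J_k,I_k)\oplus(J_k,I_k)\\
(U_{2k}^-,V_{2k}^-+\lambda U_{2k}^-)&
 (I_k,J_k(\lambda))\oplus(I_k,J_k(\lambda))\\ \hline
\end{array}
\]
\end{theorem}

\begin{proof}
Let $(A,B)$ be indecomposable. If $A$ is singular, Lemma \ref{l_path} and
rescaling give one of the first two rows of the relevant half. Here a
symmetric path of even size has a loop by part (b) of the lemma, and a
skew-symmetric path never has one. If $A$ is nonsingular, apply this
result to $(B-\lambda A,A)$, in which $\lambda$ is an eigenvalue of
$A^{-1}B$. Only the second row has a nonsingular second matrix, so
$(A,B)$ is congruent to the pair in the third row. The Kronecker forms
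are read from the graphs as in Lemma \ref{l_tab}, and Lemma \ref{l_un}
gives uniqueness.
\end{proof}

\begin{remark}
A pair $(A,B)$ with $A$ symmetric and $B$ skew-symmetric is recovered
from $A+B$, and a pair of Hermitian matrices is recovered from $A+iB$.
So Theorems \ref{t1} and \ref{t2} also give tridiagonal canonical forms
for the two remaining kinds of pairs considered in \cite{fhs}.
\end{remark}

\end{document}
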